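\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Nearly Optimal Algorithm for the Maximum Subgraph Density\\ in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Ot(n/\eps^{4/3})$ bits suffice to estimate the density of the densest subgraph of a simple graph within a factor $1\pm\eps$, in one pass over a dynamic stream. The best previous bound was $\Ot(n/\eps^2)$, obtained by uniform edge sampling in 2015. We also prove that $\widetilde\Omega(\min\{n^2,n/\eps^{4/3}\})$ bits are necessary, even without deletions. This determines the one-pass space complexity of the problem up to polylogarithmic factors. Like the min-cut sketch of Liu, Nguyen, Shah, and Woodruff, the algorithm writes the objective as a sum of exact vertex counters and a small minority term, and estimates only the latter. Our main technical contribution is a lemma showing that a flow with bounded edge values survives random vertex sampling, however long its paths are. The same bounds hold for estimating the arboricity.
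\end{abstract}

\section{Introduction}

The densest subgraph problem asks for a nonempty vertex set $S$ maximizing $e(S)/|S|$, where $e(S)$ is the number of edges inside $S$. The optimal value $\rho(G)$, called the \emph{maximum density}, is a basic measure of sparsity. It determines the best possible out-degree bound in an orientation, and it is within an additive constant of the arboricity. Offline, it can be computed by maximum flows~\cite{Gol84} or by linear programming~\cite{Cha00}.

The problem has a long history in the streaming model. Bahmani, Kumar, and Vassilvitskii~\cite{BKV12} gave a multi-pass $(2+\eps)$-approximation and proved that any constant-factor approximation in one pass needs $\Omega(n)$ bits. Bhattacharya, Henzinger, Nanongkai, and Tsourakakis~\cite{BHNT15} estimated $\rho(G)$ within a factor $2+\eps$ in one pass over a dynamic stream. Soon afterwards, McGregor, Tench, Vorotnikova, and Vu~\cite{MTVV15} and Esfandiari, Hajiaghayi, and Woodruff~\cite{EHW16} obtained a $(1\pm\eps)$-approximation in $\Ot(n/\eps^2)$ bits\footnote{The notations $\Ot$ and $\widetilde\Omega$ suppress factors polylogarithmic in $n$.} by sampling edges uniformly; see also~\cite{MPP15}. This settled the dependence on $n$. To our knowledge, the dependence on $\eps$ has neither been improved nor been shown optimal for randomized estimation of $\rho(G)$.

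For minimum cut, a similar $1/\eps^2$ barrier has recently fallen. Space $\Ot(n/\eps)$ was achieved by Ding et al.~\cite{DGL25} for insertion-only streams, and by Liu, Nguyen, Shah, and Woodruff~\cite{LNShW26} for dynamic streams. Both algorithms list the polynomially many near-minimum cuts and evaluate each one with a for-each sketch. That route is closed for density, because a graph can have exponentially many nearly densest sets.

\begin{question}\label{q:main}
Can the maximum density be estimated within $1\pm\eps$ in one pass using substantially less than $n/\eps^2$ space? If so, what is the right dependence on $\eps$?
\end{question}

\subsection{Our results}

We resolve Question~\ref{q:main}. The right exponent is $4/3$.

\begin{result}[Formalized in Theorem~\ref{thm:upper}]
A one-pass algorithm with $\Ot(n/\eps^{4/3})$ bits of space estimates, with high probability, the maximum density of a simple graph given as a dynamic stream within a factor $1\pm\eps$.
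\end{result}

The previous bound is no better than storing the graph once $\eps\le n^{-1/2}$. Ours remains subquadratic until $\eps$ is about $n^{-3/4}$. It is tight over the whole range, and deletions play no role in the hardness.

\begin{result}[Formalized in Theorem~\ref{thm:lower}]
For $\eps$ below a small absolute constant, every randomized one-pass algorithm for this task uses $\widetilde\Omega(\min\{n^2,n/\eps^{4/3}\})$ bits, even on insertion-only streams.
\end{result}

Both results carry over to the standard covering and orientation parameters.

\begin{result}[Formalized in Corollary~\ref{cor:arb}]
The same upper and lower bounds hold for estimating the arboricity, and for estimating the least possible maximum out-degree of an orientation.
\end{result}

We stress two points about scope. First, our algorithm returns a number and not a vertex set. This is unavoidable, since outputting a nearly densest set needs $\widetilde\Omega(\min\{n^2,n/\eps^2\})$ bits (Remark~\ref{rem:search}). Second, the analysis uses the simplicity of the graph, and we make no claim about weighted inputs.

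\subsection{Technical Overview}

Suppose that we can store about $K$ edges per vertex on average. We ignore logarithmic factors here and write $\rho=\rho(G)$.

\paragraph{The uniform sampling baseline.}
A uniform sample of $Kn$ edges determines every density up to an additive $s\approx\rho/\sqrt K$. Requiring $s\le\eps\rho$ gives $K\approx1/\eps^2$. We will use such a sample only as a coarse first step.

\paragraph{Exact counters and a minority term.}
The cut sketch of~\cite{LNShW26} orients the edges and adds up exact vertex counters. What the counters miss is the mass of crossing edges that point in the minority direction, and only this mass is estimated. Moreover, the sketch hashes vertices and not edges, so that the counters and the sampled cells fit together. We borrow the general idea of estimating only a residual, and our estimator resembles that sketch in both respects, though we do not use it as a black box.

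Split each edge $uv$ into shares $\theta_{uv}+\theta_{vu}=1$, and let the \emph{load} $\ell_u$ be the sum of the shares given to $u$. Let $\mu(S)$ be the total share that $S$ receives from edges on its boundary. Then
\begin{equation}\label{eq:identity}
\boxed{\ e(S)=\sum_{u\in S}\ell_u-\mu(S).\ }
\end{equation}
The loads play the role of the counters, and $\mu(S)$ plays the role of the minority mass.

\paragraph{Making the minority small.}
In~\cite{LNShW26}, hashing controls the minority term of one fixed cut. We must control it for all nearly densest sets at once, so we learn the orientation. From the uniform sample we compute shares, defined for every pair of vertices, whose loads in the \emph{whole} graph are at most $\rho+s$. By~\eqref{eq:identity}, every set of density at least $\rho-s$ then has $\mu(S)\le 2s|S|$.

\paragraph{Keeping one bucket.}
The shares are known only after the stream ends, so the loads cannot be maintained online. We therefore hash the vertices into $1/p$ buckets, where $p\approx K/\rho$, and store every edge that touches one bucket $P$. This gives the exact loads on $P$, together with all edges of the cell $P\times P$. We maximize the right side of~\eqref{eq:identity} per vertex over subsets of $P$, with the minority term computed inside the cell and scaled by $1/p$.

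\paragraph{Where the exponent comes from.}
Only the minority term, of size about $s$ per vertex, has to be estimated. Sampling it at rate $p$ should cost an error of
\[
\sqrt{s/p}\ \approx\ \sqrt{\frac{\rho}{\sqrt K}\cdot\frac{\rho}{K}}\ =\ \frac{\rho}{K^{3/4}}
\]
per vertex. This is at most $\eps\rho$ when $K\approx\eps^{-4/3}$. For one fixed densest set, Chebyshev's inequality confirms the calculation.

\paragraph{Why no subset of the bucket looks too dense.}
This is the main difficulty. In $G$, the bound on all densities is certified by a flow that carries away the excess load, which is at most $s$ per vertex. We want a similar flow inside $P$. Simply restricting the flow fails: a vertex in the middle of a long channel can relay about $\rho$ units, and sampling then unbalances it by $\sqrt{\rho/p}$. We instead delete or double one random vertex at a time, and repair the flow electrically after each step. The relative change on each edge is a martingale. An entropy bound on electrical currents shows that its variance is about $1/(ps)$, whatever the length of the flow paths.

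\paragraph{The lower bound.}
In a block of $\Theta(N)$ vertices, Alice stores nearly $N$ sign vectors of length $N$. Bob selects one of them by inserting a dense core. Each sign then gives a vertex about $\sqrt N$ more or fewer neighbors in the core than it needs to join the densest subgraph. This margin lets Bob attach $\Theta(N)$ \emph{probe} vertices, each adjacent to $\sqrt N$ sign vertices, without changing who joins. A probe contributes the positive part of a sum of $\sqrt N$ signs, which is of order $N^{1/4}$. We tilt the distribution of the probes by a cosine. The tilt changes the density by a relative amount near $N^{-3/4}$, yet Bob cannot see it unless he has $\Omega(N)$ bits of information about the selected vector.

\subsection{Related Work}

Liu, Nguyen, Singer, and Woodruff~\cite{LNSiW26} study the streaming space needed to output a near-optimal solution for Max-Cut and densest subgraph, on dense and on sparse inputs. Estimating optima from random induced subgraphs goes back to~\cite{GGR98} and was extended to sparser instances in~\cite{BHHS11,BDV18}. Our estimator differs in using the exact loads of the sampled vertices.

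Several of our tools have known antecedents. The orientation comes from greedy graphical load balancing~\cite{KP06}, with the exponential potential familiar from multiplicative-weights algorithms for density~\cite{BGM14}. Processing vertices in random order and applying Freedman's inequality follows Kyng and Sachdeva~\cite{KS16}. Electrical repair of degree errors is used for Eulerian sparsification in~\cite{JSS25}, and our bound on currents is related to the localization of electrical flows~\cite{SRS18}. The lower bound draws on hidden hypermatching problems~\cite{VY11}, on moment matching for the absolute value~\cite{CL11}, and on the encodings used in lower bounds for cut sketches~\cite{ACK16,CLL24}.

\section{Preliminaries}

\paragraph{Basic notation.}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. The symbols $\log$ and $\ln$ denote binary and natural logarithms. An event holds with high probability if it fails with probability $1/\poly(n)$. We assume that $n$ is sufficiently large. For the algorithm we also assume $\eps\ge1/n$, since otherwise the adjacency matrix fits in the claimed space.

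\subsection{Streaming model}

A dynamic stream is a sequence of $\poly(n)$ edge insertions and deletions on $V=[n]$, fixed independently of the algorithm's randomness. It ends in a simple unweighted graph $G=(V,E)$ with $m$ edges. An insertion-only stream lists each edge of $G$ once.

\subsection{Densities and orientations}

Let $\rho=\max_{S\ne\emptyset}e(S)/|S|$. Then $m\le\rho n$, and a densest set has at least $2\rho$ vertices because $G$ is simple.

A \emph{fractional orientation} $\theta$ gives each edge $uv$ nonnegative shares with $\theta_{uv}+\theta_{vu}=1$. We set $\theta_{uv}=0$ on non-edges. For $S\subseteq P\subseteq V$, define
\[
\ell_u=\sum_v\theta_{uv},\qquad
\mu_P(S)=\sum_{u\in S,\ v\in P\setminus S}\theta_{uv},\qquad \mu(S)=\mu_V(S).
\]
Identity~\eqref{eq:identity} holds because an edge inside $S$ contributes exactly $1$ to the loads of $S$.

\begin{proposition}[\cite{Cha00}]\label{prop:dual}
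The minimum of $\max_u\ell_u$ over all fractional orientations equals $\rho$.
\end{proposition}

\subsection{Samplers and sparse recovery}

\begin{proposition}[\cite{JST11}]\label{prop:sampler}
For every constant $c$, there is a sketch with $\poly\log n$ bits that processes a dynamic stream with $m\ge1$ and outputs an edge whose distribution is within total variation distance $n^{-c}$ of uniform on $E$.
\end{proposition}

We use polynomially many independent samplers, so we treat them as exact and add $1/n$ to the failure probability. We also use standard sparse recovery. By keeping $2k$ Reed--Solomon syndromes, one can maintain an edge set under insertions and deletions in $O(k\log n)$ bits, and recover it whenever its final size is at most $k$.

\subsection{Probabilistic Tools}

Besides the inequalities of Markov, Chebyshev, Chernoff, and Hoeffding, we use the following.

\begin{proposition}[Freedman's inequality~\cite{Fre75}]\label{prop:freedman}
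Let $X_0=0,X_1,\dots$ be a finite martingale whose increments have absolute value at most $R$ and whose conditional variances always sum to at most $W$. Then, for $a>0$,
\[
\Pr\Big[\max_t|X_t|\ge a\Big]\le2\exp\Big(-\frac{a^2}{2W+2Ra/3}\Big).
\]
\end{proposition}

\section{Density algorithm}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$, there is a randomized polynomial-time algorithm that makes one pass over a dynamic stream, uses $\Ot(n/\eps^{4/3})$ bits, and with high probability outputs $\widehat\rho$ with $|\widehat\rho-\rho|\le\eps\rho$.
\end{theorem}

Let $C$ be a large constant, and set
\[
K=\lceil C\eps^{-4/3}\log^4n\rceil,\qquad T=Kn .
\]

The \textbf{learned orientation} is built from a sequence of edges $e_1,\dots,e_T$. Give every vertex $v$ a tally $\lambda_v$, initially zero. At time $t$, the \emph{winner} of a pair $\{u,v\}$ is the endpoint with the smaller current tally, with ties broken by index. We add one to the tally of the winner of $e_t$ and move to time $t+1$. For an edge $uv$ of $G$, let $\theta_{uv}$ be the fraction of times $t\in[T]$ at which $u$ is the winner of $\{u,v\}$. This defines a fractional orientation of all of $G$. The shares of any given edge can be computed from $e_1,\dots,e_T$.

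\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: Density estimator (one repetition)}

\smallskip
\textbf{Initialization:}
\begin{enumerate}
\item For $k=0,\dots,\lceil\log n\rceil$, form $P_k$ by including each vertex independently with probability $2^{-k}$.
\end{enumerate}
\textbf{During the stream:}
\begin{enumerate}\setcounter{enumi}{1}
\item Maintain $m$ and $T$ independent edge samplers.
\item For each $k$, maintain a $100T$-sparse recovery sketch of the edges with at least one endpoint in $P_k$.
\end{enumerate}
\textbf{Recovery:}
\begin{enumerate}\setcounter{enumi}{3}
\item If $m\le2T$, recover $G$ from level $0$ and return $\rho$ exactly.
\item Choose $p=2^{-k}$ with $T/m\le p<2T/m$. Let $P=P_k$, and recover the edges that touch $P$.
\item Let $\theta$ be the orientation learned from the $T$ sampled edges. Compute the shares of the recovered edges, and hence $\ell_u$ for all $u\in P$.
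\item Return
$\displaystyle\widehat\rho=\max_{\emptyset\ne S\subseteq P}\frac1{|S|}\Big(\sum_{u\in S}\ell_u-\frac{\mu_P(S)}p\Big).$
\end{enumerate}
\end{minipage}}
\end{center}

If $P$ is empty or decoding fails, the repetition returns $0$.

\begin{claim}\label{clm:space}
One repetition uses $\Ot(n/\eps^{4/3})$ bits and polynomial time. Step 5 recovers the edges touching $P$ with probability at least $0.96$.
\end{claim}

\begin{proof}
The sets $P_k$ take $O(n\log n)$ bits. The samplers and the recovery sketches take $\Ot(T)$ bits. Maximizing $\sum_{u\in S}(\ell_u-\tau)-\mu_P(S)/p$ for a given $\tau$ is a directed minimum cut problem on the recovered edges, so binary search on $\tau$ carries out step 7 within the same space. The expected number of edges touching $P$ is at most $2pm<4T$, and Markov's inequality gives the last statement.
\end{proof}

\subsection{Analysis}

Assume $m>2T$, and set $s=\eps^{2/3}\rho$. Since $p\ge T/m\ge K/\rho$, we have
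\begin{equation}\label{eq:params}
ps\ge C\eps^{-2/3}\log^4n,\qquad \frac sp\le\frac{\eps^2\rho^2}{C},\qquad s\le\rho\le n .
\end{equation}
We first show that the learned orientation is nearly balanced on the whole graph.

\begin{lemma}\label{lem:orient}
With probability at least $1-2/n$ over $e_1,\dots,e_T$, every vertex has $\ell_v\le\rho+s$.
\end{lemma}

\begin{proof}
Let $\eta=\eps^{2/3}$, $\alpha=\eta/4$, $y_v=e^{\alpha\lambda_v}$, and $\Phi=\sum_vy_v$. We have
\[
\sum_{uv\in E}\min\{y_u,y_v\}=\int_0^\infty e(\{v:y_v>h\})\,dh\le\rho\,\Phi .
\]
Hence each step increases $\Phi$ in expectation by at most $(e^\alpha-1)\rho\Phi/m$. By Markov's inequality, with probability at least $1-1/n$ the final tallies satisfy
\[
\alpha\lambda_v\le(e^\alpha-1)\rho T/m+2\ln n\qquad\text{for all }v.
\]

Let $q_v(t)$ be the fraction of edges of $G$ won by $v$ at time $t$. This is the conditional probability that $\lambda_v$ increases at time $t$, and $\sum_tq_v(t)=T\ell_v/m$. The process $\exp\big((1-e^{-\alpha})\sum_tq_v(t)-\alpha\lambda_v\big)$ is a supermartingale starting at $1$. Thus, with probability at least $1-1/n$,
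\[
(1-e^{-\alpha})\,T\ell_v/m\le\alpha\lambda_v+2\ln n\qquad\text{for all }v.
\]
Combining the two bounds and using $m/T\le\rho/K$ gives
\[
\ell_v\le e^\alpha\rho+\frac{4\rho\ln n}{(1-e^{-\alpha})K}
\le\Big(1+\frac\eta2\Big)\rho+\frac{32\rho\ln n}{\eta K}\le\rho+s .\qedhere
\]
\end{proof}

From now on, fix an orientation $\theta$ with all loads at most $\rho+s$. The set $P$ is independent of $\theta$. We next show that the estimate is not too small.

\begin{lemma}\label{lem:notsmall}
With probability at least $0.95$ over $P$, we have $\widehat\rho\ge(1-\eps)\rho$.
\end{lemma}

\begin{proof}
Let $S^*$ be a densest set, let $h=|S^*|\ge2\rho$, and let $\beta_u=\ell_u-\rho\in[-\rho,s]$. By~\eqref{eq:identity},
\[
0\le\mu(S^*)=\sum_{u\in S^*}\beta_u\le sh,\qquad\text{and so}\qquad\sum_{u\in S^*}|\beta_u|\le2sh .
\]
Put $S=S^*\cap P$, $Z_1=p^{-1}\sum_{u\in S}\beta_u$, and $Z_2=p^{-2}\mu_P(S)$. Both $Z_1$ and $Z_2$ have expectation $\mu(S^*)$. Since $|\beta_u|\le h$, we get $\Var(Z_1)\le2sh^2/p$.

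For $u\in S^*$ and $v\notin S^*$, write $o_u=\sum_{v'\notin S^*}\theta_{uv'}$ and $i_v=\sum_{u'\in S^*}\theta_{u'v}$. Then $o_u\le\ell_u\le2\rho\le h$ and $i_v\le h$, and each family sums to $\mu(S^*)\le sh$. Two boundary edges are sampled independently unless they share an endpoint. Using $ph\ge2K$, we obtain
\[
\Var(Z_2)\le\frac1p\sum_uo_u^2+\frac1p\sum_vi_v^2+\frac{\mu(S^*)}{p^2}\le\frac{3sh^2}p .
\]
Thus $Z=Z_1-Z_2$ has mean zero and variance at most $10sh^2/p\le10\eps^2\rho^2h^2/C$. By Chebyshev's inequality, both $Z\ge-\eps\rho h/2$ and $|S|\ge ph/2$ hold except with probability $40/C+2/K\le0.05$. In that case the set $S$ shows that $\widehat\rho\ge\rho+pZ/|S|\ge(1-\eps)\rho$.
\end{proof}

The other direction rests on the following lemma, which we prove in Section~\ref{sec:flow}.

\begin{lemma}[Vertex sampling of flows]\label{lem:flow}
There is an absolute constant $C_0\ge1$ with the following property. Let $f:V\times V\to[-1,1]$ satisfy $f_{uv}=-f_{vu}$, let $0<s\le n$, and put
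\[
d_u=\sum_vf_{uv},\qquad g_u=s+|d_u| .
\]
Let $p=2^{-k}$ for an integer $k\ge0$, and suppose that $\gamma:=C_0\log^2n/\sqrt{ps}\le1/2$. Let $P$ contain each vertex independently with probability $p$. With probability at least $1-1/n$, there are $r_{uv}=r_{vu}\in[1-\gamma,1+\gamma]$ and $z_u\in[-\gamma,\gamma]$ such that
\[
\frac1p\sum_{v\in P}f_{uv}r_{uv}=d_u+g_uz_u\qquad\text{for every }u\in P .
\]
\end{lemma}

\begin{lemma}\label{lem:notlarge}
With probability at least $1-1/n$ over $P$, we have $\widehat\rho\le(1+\eps)\rho$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dual}, some fractional orientation has all loads at most $\rho$. Among these, let $\theta^*$ minimize $\sum_{u,v}|\theta_{uv}-\theta^*_{uv}|$. Set $f_{uv}=\theta_{uv}-\theta^*_{uv}$. Then $f$ is antisymmetric, $|f_{uv}|\le1$, and $f_{uv}\le\theta_{uv}$. The load of $u$ under $\theta^*$ is $\ell_u-d_u\le\rho$.

We claim that $d_u\le s$ for every $u$. Otherwise $\ell_u-d_u<\rho$, and some edge has $f_{uv}>0$. Slightly increasing $\theta^*_{uv}$ and decreasing $\theta^*_{vu}$ keeps all loads at most $\rho$ and moves $\theta^*$ closer to $\theta$, which contradicts its choice.

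Apply Lemma~\ref{lem:flow} to $f$. By~\eqref{eq:params}, $\gamma\le\eps^{1/3}/3$ when $C$ is large. For every $S\subseteq P$, the inequality $f_{uv}r_{uv}\le(1+\gamma)\theta_{uv}$ and antisymmetry give
\[
\frac{\mu_P(S)}p\ \ge\ \frac1{1+\gamma}\sum_{u\in S}\frac1p\sum_{v\in P}f_{uv}r_{uv}
\ \ge\ \sum_{u\in S}\frac{d_u-\gamma|d_u|-\gamma s}{1+\gamma}.
\]
The last summand is at least $d_u-\gamma s$ when $d_u\le0$, and at least $d_u-3\gamma s$ when $0<d_u\le s$. Therefore
\[
\sum_{u\in S}\ell_u-\frac{\mu_P(S)}p\le\sum_{u\in S}(\ell_u-d_u+3\gamma s)\le(1+\eps)\rho\,|S| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Claim~\ref{clm:space} and Lemmas~\ref{lem:orient}, \ref{lem:notsmall}, and~\ref{lem:notlarge}, one repetition fails with probability at most $0.09+4/n<1/4$. The median of $O(\log n)$ independent repetitions is correct with high probability. Claim~\ref{clm:space} gives the space and time bounds.
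\end{proof}

\section{Vertex sampling of flows}\label{sec:flow}

We now prove Lemma~\ref{lem:flow}. The process below is used only in the analysis. Write $c_{uv}=|f_{uv}|$. The assumption $\gamma\le1/2$ implies $ps\ge4$, and hence $k\le\log n$.

\paragraph{Generating the sample.}
Each vertex has a weight $a_v$, initially $1$, and is \emph{alive} while $a_v>0$. There are $k$ phases. A step picks a uniformly random alive vertex $u$ that has not yet been processed in the current phase. It then draws a uniform sign $\xi$ and replaces $a_u$ by $(1+\xi)a_u$. The phase ends when no such vertex remains. Weights never exceed $1/p$. At the end, the alive vertices have weight $1/p$ and are distributed as $P$. All sums below range over alive vertices.

We start with $r\equiv1$ and $z\equiv0$, and maintain the invariant
\begin{equation}\label{eq:inv}
\sum_wa_wf_{vw}r_{vw}=d_v+g_vz_v\qquad\text{for every alive }v .
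\end{equation}
Call the state \emph{good} if all $|r_{vw}-1|$ and all $|z_v|$ are at most $\gamma$. If it ever ceases to be good, we stop updating $r$ and $z$. It suffices to show that this happens with probability at most $1/n$.

\paragraph{Repairing the flow.}
When $u$ is picked, let $\phi=\phi^u$ solve
\begin{equation}\label{eq:phi}
g_v\phi_v+\sum_{w\ne u}a_wc_{vw}(\phi_v-\phi_w)=a_uf_{vu}r_{vu}\qquad\text{for all alive }v\ne u .
\end{equation}
This system is strictly diagonally dominant, so it has a unique solution. The solution does not depend on $\xi$. For alive $v,w\ne u$, update
\[
r_{vw}\leftarrow r_{vw}-\xi\sgn(f_{vw})(\phi_v-\phi_w),\qquad z_v\leftarrow z_v+\xi\phi_v .
\]
This keeps $r$ symmetric. At $v\ne u$, both sides of~\eqref{eq:inv} change by $\xi g_v\phi_v$. At $u$, neither side changes. Thus the invariant is preserved. Since $\xi$ is a fresh uniform sign, every $r_{vw}$ and every $z_v$ is a martingale.

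Evaluating~\eqref{eq:phi} at a vertex maximizing $|\phi_v|$ shows that, in a good state,
\begin{equation}\label{eq:max}
\|\phi^u\|_\infty\le\frac{2a_u}s\le\frac2{ps}\le1 .
\end{equation}
The main estimate bounds the combined effect of all possible choices of $u$ on one vertex.

\begin{claim}\label{clm:var}
In a good state, every alive vertex $x$ satisfies
\[
\sum_{u\ne x}(\phi^u_x)^2\le\Lambda:=\frac{36\ln(2n^2)}{ps}.
\]
\end{claim}

\begin{proof}
Let $\psi$ solve
\begin{equation}\label{eq:psi}
a_vg_v\psi_v+\sum_wa_va_wc_{vw}(\psi_v-\psi_w)=\mathbf 1[v=x]\qquad\text{for all alive }v .
\end{equation}
This is the potential of a unit current injected at $x$, when each $v$ is grounded through a conductance $a_vg_v$. By the maximum principle, $\psi$ is positive on the component of $x$ in the support of $c$, and zero elsewhere. Summing~\eqref{eq:psi} shows that the numbers $q_v=a_vg_v\psi_v$ form a probability distribution. In particular,
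\begin{equation}\label{eq:mass}
\sum_va_v\psi_v\le1/s .
\end{equation}
For $u\ne x$, let $I_u=\sum_va_vc_{uv}(\psi_v-\psi_u)^+$. Equation~\eqref{eq:psi} at $u$ says that $I_u=g_u\psi_u+\sum_va_vc_{uv}(\psi_u-\psi_v)^+$. Hence
\begin{equation}\label{eq:current}
g_u\psi_u+\sum_va_vc_{uv}|\psi_v-\psi_u|=2I_u .
\end{equation}

We first bound $\phi^u_x$ by this current. Multiply~\eqref{eq:phi} by $a_v\psi_v$ and sum over $v\ne u$. The left side is symmetric in $\phi^u$ and $\psi$. By~\eqref{eq:psi}, it equals
\[
\phi^u_x-a_u\sum_{v\ne u}a_vc_{uv}(\psi_v-\psi_u)\phi^u_v .
\]
By the invariant~\eqref{eq:inv} at $u$, the right side equals
\[
a_u\sum_va_vf_{vu}r_{vu}(\psi_v-\psi_u)-a_u(d_u+g_uz_u)\psi_u .
\]
We have $|r_{vu}|\le2$, $|d_u+g_uz_u|\le2g_u$, and $|\phi^u_v|\le1$. Together with~\eqref{eq:current}, these give
\begin{equation}\label{eq:phicurrent}
|\phi^u_x|\le6a_uI_u .
\end{equation}

It remains to bound the currents. Outside the component of $x$ they vanish, so we restrict all sums to that component. By Cauchy--Schwarz,
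\begin{align*}
I_u^2&\le\Big(\sum_va_vc_{uv}\psi_v\Big)\sum_{v:\psi_v>\psi_u}a_vc_{uv}\frac{(\psi_v-\psi_u)^2}{\psi_v}\\
&\le\frac1s\sum_{v:\psi_v>\psi_u}a_vc_{uv}(\psi_v-\psi_u)\ln\frac{\psi_v}{\psi_u}.
\end{align*}
The second line uses $c_{uv}\le1$, the bound~\eqref{eq:mass}, and $1-t\le\ln(1/t)$. Next, multiply~\eqref{eq:psi} by $\ln\psi_v$ and sum over $v$. With Jensen's inequality, this yields
\[
\sum_{\{u,v\}}a_ua_vc_{uv}(\psi_v-\psi_u)\ln\frac{\psi_v}{\psi_u}
=\sum_vq_v\ln\frac{\psi_x}{\psi_v}
\le\ln\Big(\psi_x\sum_va_vg_v\Big)\le\ln(2n^2),
\]
because $\psi_x\le1/s$, $a_v\le1/p$, $g_v\le2n$, and $ps\ge1$. Thus $\sum_{u\ne x}a_uI_u^2\le\ln(2n^2)/s$. The claim follows from~\eqref{eq:phicurrent} and $a_u\le1/p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Fix one of the at most $n^2$ martingales $r_{vw}-1$ and $z_v$. By~\eqref{eq:max}, its increments are at most $R=4/(ps)$ in absolute value. If $j$ vertices remain to be processed in the current phase, then $u$ is uniform among them. Claim~\ref{clm:var} therefore bounds the conditional variance of the next increment by $4\Lambda/j$. Over all phases, these variances sum to at most
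\[
W=4\Lambda k(1+\ln n)=O\big(\log^3n/(ps)\big).
\]
Both $\gamma^2/W$ and $\gamma/R$ are $\Omega(C_0\log n)$. For large $C_0$, Proposition~\ref{prop:freedman} shows that the martingale leaves $[-\gamma,\gamma]$ with probability at most $n^{-3}$. By a union bound, the state stays good with probability at least $1-1/n$. The final invariant~\eqref{eq:inv} is then the required identity.
\end{proof}

\section{A matching lower bound}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$. Suppose that a one-pass algorithm estimates $\rho$ within a factor $1\pm\eps$ with probability at least $2/3$ on every insertion-only stream. Then its space, in bits, is
\[
\Omega\left(\min\left\{\frac{n^2}{\log^2n},\ \frac{n}{\eps^{4/3}\log^{10/3}(1/\eps)}\right\}\right).
\]
\end{theorem}

In this section, $N\le n/67$ is a sufficiently large power of $4$, and $o(1)$ refers to $N\to\infty$. Set
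\[
D=\sqrt N,\qquad k=N/16,\qquad \tau=16N,\qquad J=\lfloor N/(32\ln^2N)\rfloor .
\]

\subsection{Two distributions of probes}

Split $[N]$ into $D$ groups of size $D$. A \textbf{probe} is a vector $\zeta\in\{0,\pm1\}^N$ with exactly one nonzero entry in each group. The \emph{null} distribution is uniform over probes. For any $\sigma\in\{\pm1\}^N$, it makes $X=\langle\zeta,\sigma\rangle$ a sum of $D$ independent uniform signs. Expectations over $\zeta$ refer to this distribution unless we say otherwise. Define
\[
\omega=\sqrt{\frac{8\ln N}D},\qquad
\nu=\E\cos(\omega X)=\cos^D\omega\le N^{-4},\qquad
h_\sigma(\zeta)=\frac{\nu-\cos(\omega X)}2 .
\]
Then $\E h_\sigma=0$ and $|h_\sigma|\le1$. The \emph{$\sigma$-planted} distribution has density $1+h_\sigma$ with respect to the null distribution. Let $\kappa_0$ and $\kappa_1$ be the means of $X^+$ under the null and planted distributions. Neither depends on $\sigma$.

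\begin{lemma}\label{lem:gap}
$\kappa_1-\kappa_0=\Omega(\sqrt D/\log N)$.
\end{lemma}

\begin{proof}
By symmetry, $\kappa_1-\kappa_0=\frac12\E[h_\sigma|X|]$. Integrating the Fej\'er kernel gives $|x|=\frac1\pi\int_0^\pi\frac{1-\cos(tx)}{1-\cos t}\,dt$ for every integer $x$. Therefore
\[
\kappa_1-\kappa_0=\frac1{4\pi}\int_0^\pi\frac{\Psi(t)}{1-\cos t}\,dt,
\]
where
\[
\Psi(t)=\E\big[(\nu-\cos\omega X)(1-\cos tX)\big]=\frac{\cos^D(t+\omega)+\cos^D(t-\omega)}2-\nu\cos^Dt .
\]
Since $D$ is even, $\Psi(t)\ge-\nu$. Also $\Psi(t)\ge-2\,\E[1-\cos tX]\ge-Dt^2$. Using $1-\cos t\ge2t^2/\pi^2$, the negative part of the integral is at most
\[
\frac{\pi^2}2\int_0^\infty\min\{D,\nu/t^2\}\,dt=\pi^2\sqrt{D\nu}=o(1).
\]
For $t\in[\omega,\omega+D^{-1/2}]$, we have $\cos^D(t-\omega)\ge1/2$, so $\Psi(t)\ge1/5$, while $1-\cos t\le2\omega^2$. This interval contributes at least $1/(10\omega^2\sqrt D)=\sqrt D/(80\ln N)$.
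\end{proof}

The two distributions are nevertheless hard to tell apart when $\sigma$ is uncertain.

\begin{lemma}\label{lem:hide}
Draw $\sigma$ from a distribution in which every point has probability at most $2^{-N}e^{N/16}$. Then draw $k$ independent $\sigma$-planted probes. The joint distribution of the probes is within total variation distance $o(1)$ of that of $k$ independent null probes.
\end{lemma}

\begin{proof}
Let $\sigma'$ be an independent copy of $\sigma$. The $\chi^2$-divergence from the null distribution satisfies
\[
1+\chi^2=\E_{\sigma,\sigma'}\big(1+\E_\zeta[h_\sigma h_{\sigma'}]\big)^k .
\]
Suppose that $\sigma$ and $\sigma'$ differ on a $\delta_i$ fraction of group $i$, and on a $\delta$ fraction overall. Write $X'=\langle\zeta,\sigma'\rangle$. For large $N$ we have $\omega^2\le1-\cos2\omega\le1$, so
\[
\E_\zeta\cos\big(\omega(X-X')\big)=\prod_{i=1}^D\big(1-\delta_i(1-\cos2\omega)\big)\le N^{-8\delta}.
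\]
In the same way, $\E_\zeta\cos(\omega(X+X'))\le N^{-8(1-\delta)}$. If $1/4\le\delta\le3/4$, the product-to-sum formula gives
\[
\E_\zeta[h_\sigma h_{\sigma'}]=\tfrac14\big(\E_\zeta[\cos(\omega X)\cos(\omega X')]-\nu^2\big)\le N^{-2}.
\]
By Hoeffding's inequality and the assumption on $\sigma'$, the other values of $\delta$ have probability at most $e^{N/16}\cdot2e^{-N/8}$. Thus
\[
1+\chi^2\le(1+N^{-2})^k+2e^{-N/16}2^{N/16}=1+o(1).
\]
Total variation distance is at most $\sqrt{\chi^2}/2$.
\end{proof}

\subsection{The graph}

Let $H_1,\dots,H_J$ be distinct nonconstant rows of the Sylvester--Hadamard matrix of order $64N$. Let $R=[64N]$ and $C_j=\{i\in R:H_{ji}=1\}$, so that $|C_j|=2\tau$. A set $\Gamma\subseteq R$ \emph{encodes} $y\in\{\pm1\}^J$ if
\[
y_j\big(|\Gamma\cap C_j|-\tau\big)\ge D\qquad\text{for all }j\in[J].
\]

\begin{claim}\label{clm:encode}
A uniformly random $y$ has an encoding with probability at least $1-128/N^3$.
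\end{claim}

\begin{proof}
Put $\pi_i=\frac12+\sqrt{\ln N/N}\sum_jy_jH_{ji}$. By Hoeffding's inequality, each $\pi_i$ lies outside $[0,1]$ with probability at most $2N^{-4}$. Suppose that all of them lie in $[0,1]$, and include each $i$ in $\Gamma$ independently with probability $\pi_i$. By orthogonality,
\[
\E|\Gamma\cap C_j|=\tau+32y_j\sqrt{N\ln N}.
\]
A deviation of more than $8\sqrt{N\ln N}$ has probability at most $2N^{-4}$. A union bound over $j$ shows that some outcome encodes $y$.
\end{proof}

The graph consists of $\lfloor n/(67N)\rfloor$ disjoint blocks, and any remaining vertices are isolated. Each block has a copy of $R$, a set of $2N$ \emph{literals} $(v,b)\in[N]\times\{\pm1\}$, and $k$ probe vertices. Alice's edges come first in the stream, followed by Bob's.

\paragraph{Alice's edges.}
For each block, Alice holds independent uniform vectors $\sigma^1,\dots,\sigma^J\in\{\pm1\}^N$. In total she holds $Q=J\lfloor n/(67N)\rfloor$ vectors. For each $v\in[N]$, she chooses by a fixed rule a set $\Gamma_v$ encoding $(\sigma^1_v,\dots,\sigma^J_v)$, or an arbitrary set if there is no encoding. She joins $(v,+1)$ to $\Gamma_v$ and $(v,-1)$ to $R\setminus\Gamma_v$.

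\paragraph{Bob's edges.}
Bob receives a uniform index $q\in[Q]$, which selects a block and a vector $\sigma=\sigma^j$ of that block. He also receives the integer
\[
F=\sum_{v\in[N]}\big||\Gamma_v\cap C_j|-\tau\big|\in[0,N\tau],
\]
and $k$ probes $\zeta^1,\dots,\zeta^k$. A fair coin decides whether these are independent null probes or independent $\sigma$-planted probes. Let
\[
\Theta=\lfloor k(\kappa_0+\kappa_1)/4\rfloor\le N\tau .
\]
Bob inserts the following edges in the selected block.
\begin{enumerate}
\item He inserts a clique on $C_j$, omitting $(F+\Theta-\tau)^+$ edges. He takes the omitted edges from $2N$ disjoint perfect matchings, so each vertex misses at most $2N$ of them.
\item For each $w\in[k]$, he joins the $w$-th probe vertex to the $D$ literals $(v,\zeta^w_v)$ with $\zeta^w_v\ne0$, and to $\tau-D/2$ fixed vertices of $C_j$.
\end{enumerate}
No edge is inserted twice. Define the \textbf{surplus} of a set by $\sur(S)=e(S)-\tau|S|$, and let
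\[
Y=\frac12\sum_{w=1}^k\langle\zeta^w,\sigma\rangle^+ .
\]
Call the instance \emph{regular} if every $\Gamma_v$ in the selected block is an encoding, and every literal is adjacent to at most $D$ probe vertices. Under either probe distribution, a literal has at most $k/D=D/16$ probe neighbors in expectation. By Claim~\ref{clm:encode} and a Chernoff bound, the instance is regular with probability $1-o(1)$.

\begin{claim}\label{clm:surplus}
In a regular instance, $\rho\le\tau$ if $Y\le\Theta$, and $\rho\ge\tau+(Y-\Theta)/(67N)$ if $Y\ge\Theta$.
\end{claim}

\begin{proof}
In an unselected block, every edge touches $R$, whose vertices have degree at most $2N$. Its subsets thus have density at most $2N<\tau$. It is therefore enough to consider a set $S$ in the selected block.

Suppose that $|S\cap C_j|<18N$. Split the edges inside $S\cap C_j$ evenly between their endpoints. Charge every other edge touching $R$ to its endpoint in $R$, and charge each remaining edge to its probe vertex. No vertex is charged more than $9N+3N<\tau$, so $\sur(S)\le0$.

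Suppose instead that $|S\cap C_j|\ge18N$. Call $(v,b)$ \emph{true} if $b=\sigma_v$, and \emph{false} otherwise. None of the following operations, performed in order, decreases the surplus.
\begin{itemize}
\item Add the rest of $C_j$. Each such vertex has at least $18N-2N=\tau$ neighbors in $S$.
\item Remove $R\setminus C_j$. These vertices have degree at most $2N$.
\item Add all true literals. Each has at least $\tau+D$ neighbors in $C_j$.
\item Remove all false literals. Each has at most $\tau-D$ neighbors in $C_j$ and at most $D$ probe neighbors.
\end{itemize}
Regularity gives $F\ge ND\ge\tau$, so
\[
\sur(C_j)=\binom{2\tau}2-(F+\Theta-\tau)-2\tau^2=-F-\Theta .
\]
The true literals add exactly $F$. The $w$-th probe vertex has $(D+\langle\zeta^w,\sigma\rangle)/2$ true literals as neighbors, so including it adds $\langle\zeta^w,\sigma\rangle/2$. Probe vertices are pairwise nonadjacent. The largest surplus in this case is therefore $Y-\Theta$. The claim follows because a block has at most $67N$ vertices.
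\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The mean of $Y$ is $k\kappa_0/2$ for null probes and $k\kappa_1/2$ for planted probes. By Lemma~\ref{lem:gap}, these lie on opposite sides of $\Theta$, each at distance $\Omega(N^{5/4}/\log N)$. In both cases $\Var(Y)=O(kD)=O(N^{3/2})$. By Chebyshev's inequality and Claim~\ref{clm:surplus}, with probability $1-o(1)$,
\begin{equation}\label{eq:gap}
\rho\le\tau\ \text{ in the null case},\qquad
\rho\ge\tau+\Omega(N^{1/4}/\log N)\ \text{ in the planted case}.
\end{equation}
Choose $N$ to be the largest power of $4$ with $N\le n/67$ and $N^{3/4}\log N\le c/\eps$, for a small constant $c>0$. A $(1\pm\eps)$-estimate of $\rho$ then separates the two cases in~\eqref{eq:gap}. So the algorithm determines the coin with probability at least $2/3-o(1)$. Fix its random bits so that this still holds.

Suppose that the algorithm uses $M\le QN/2000$ bits, and let $\Pi$ be its state after Alice's edges. Its output is a function of $U=(\Pi,q,F)$ and the probes. Alice's $Q$ vectors are independent and $q$ is uniform, so the mutual information, in nats, satisfies
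\[
I(\sigma;U)\le I(\sigma;\Pi\mid q)+\ln(N\tau+1)\le M/Q+O(\log N)\le N/1000 .
\]
Let $L=\ln(2^N\Pr[\sigma\mid U])$. Then $\E L=I(\sigma;U)$. Also $\E[(-L)^+]\le\E e^{-L}\le1$. Markov's inequality applied to $L^+$ gives $\Pr[L>N/20]\le0.03$.

Fix $U$, and write $b_U=\Pr[L>N/20\mid U]$. Suppose first that $b_U\le1/2$. Conditioned further on $L\le N/20$, every value of $\sigma$ has probability at most $2\cdot2^{-N}e^{N/20}\le2^{-N}e^{N/16}$. By Lemma~\ref{lem:hide}, the planted and null distributions of the probes given $U$ are then at distance at most $b_U+o(1)$. If $b_U>1/2$, their distance is trivially at most $2b_U$.

The distribution of $U$ does not depend on the coin. Hence the two distributions of $(U,\zeta^1,\dots,\zeta^k)$ are at distance at most $0.06+o(1)$. No function of these variables determines the coin with probability above $0.53+o(1)$, which is a contradiction. Thus $M=\Omega(QN)=\Omega(nN/\log^2N)$, and the choice of $N$ gives the theorem.
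\end{proof}

\begin{remark}\label{rem:search}
The same graph shows why our algorithm cannot also return a set; see~\cite{LNSiW26} for more on that version of the problem. Omit the probe edges and set $\Theta=0$, so that $\rho=\tau$ in a regular instance. Given a set of density at least $(1-\eps)\tau$, restrict it to the selected block. The result has surplus at least $-67N\eps\tau$, and for small $\eps$ it falls in the second case of the proof of Claim~\ref{clm:surplus}. There, each missing true literal and each included false literal costs at least $D$. For $\eps\le1/(11000\sqrt N)$, the set therefore reveals nine tenths of the coordinates of $\sigma$. If $M\le QN/2000$, any function of $U$ does so with probability at most $0.03+e^{N/20}e^{-0.32N}$, by the bound on $L$ and Hoeffding's inequality. Hence returning such a set needs $\widetilde\Omega(\min\{n^2,n/\eps^2\})$ bits.
\end{remark}

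\section{Arboricity and orientations}

By Nash-Williams' theorem~\cite{NW64}, the arboricity of $G$ is $\max_{|S|\ge2}\lceil e(S)/(|S|-1)\rceil$. The least possible maximum out-degree of an orientation is $\lceil\rho\rceil$~\cite{Hak65}.

\begin{corollary}\label{cor:arb}
Theorems~\ref{thm:upper} and~\ref{thm:lower} hold with either of these two parameters in place of $\rho$.
\end{corollary}

\begin{proof}
In a simple graph, $e(S)/(|S|-1)\le e(S)/|S|+1/2$. Thus both parameters lie in $[\rho,\rho+3/2]$. If $m\le3n/\eps$, we recover the whole graph by sparse recovery and compute them exactly. Otherwise $\rho>3/\eps$, and Theorem~\ref{thm:upper} with accuracy $\eps/2$ gives the required estimate. For the lower bound, the gap in~\eqref{eq:gap} grows with $N$, so an additive change of $3/2$ does not affect the proof.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

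\end{document}
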